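\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\overlap}{overlap}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tH}{\mathsf{h}}
\newcommand{\tO}{\mathsf{o}}

\begin{document}

\title{Sharp mixing in high-dimensional expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $d$-dimensional complex whose Hodge Laplacians have spectra concentrated up to a relative error $\eps$. The mixing lemmas of Parzanchevski and Oppenheim count the $d$-cells between $d+1$ sets of vertices when the sets have density above $\eps^{1/d}$. We show that the count is correct once the two smallest densities satisfy $\alpha_0\alpha_1\gg\eps^2$, exactly as in graphs, with relative error $O(d\eps/\sqrt{\alpha_0\alpha_1})$. We also bound the error below this threshold. Random constructions show that our bounds are optimal, up to a factor depending on $d$, for all sizes above the threshold and for every value of the smallest and largest size below it. Finally, for strongly connected complexes we show that concentration of the top Laplacian alone implies mixing.
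\end{abstract}

\section{Introduction}

The Expander Mixing Lemma \cite{AC88} converts spectral information about a graph into a count of edges. If the graph has $n$ vertices and its nontrivial Laplace eigenvalues lie in $[k(1-\eps),k(1+\eps)]$, then disjoint sets of vertices $A,B$ satisfy
\[
\Bigl||E(A,B)|-\frac kn|A||B|\Bigr|\le\eps k\sqrt{|A||B|}.
\]
For sets of densities $\alpha$ and $\beta$ the relative error is $\eps/\sqrt{\alpha\beta}$, so the lemma sees sets of density as low as $\eps$.

Now let $X$ be a $d$-complex on $n$ vertices, $d\geq1$. For disjoint sets of vertices, let $F(A_0,\dots,A_d)$ be the set of $d$-cells meeting all of them. Following \cite{Par17}, we call $X$ a \emph{$(\bar k,\bar\eps)$-expander} if for each $0\le j<d$ the nontrivial spectrum of the $j$-th upper Laplacian lies in $[k_j(1-\eps_j),k_j(1+\eps_j)]$, with $0\le\eps_j<1$ (see \S\ref{sec:hodge}). We write
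\[
K=k_0k_1\cdots k_{d-1},\qquad\eps=\eps_0+\dots+\eps_{d-1}.
\]
When $X$ has a complete $(d-1)$-skeleton, Parzanchevski, Rosenthal and Tessler \cite{PRT16} proved a mixing lemma with error term $\eps_{d-1}k_{d-1}\sqrt{|A_0||A_1|}\,|A_2|\cdots|A_d|$ (see \cite{CMRT16} for this form and for a converse). Parzanchevski then treated general complexes.

\begin{thm*}[\cite{Par17}]
Disjoint sets of vertices in a $d$-dimensional $(\bar k,\bar\eps)$-expander satisfy
\[
\Bigl||F(A_0,\dots,A_d)|-\frac K{n^d}|A_0|\cdots|A_d|\Bigr|\le c_dK\eps\max_i|A_i|.
\]
\end{thm*}

Oppenheim \cite{Opp20} proved a counterpart for two-sided local spectral expanders, in which $\max|A_i|$ is improved to $\min_{i\ne j}\sqrt{|A_i||A_j|}$. To our knowledge this is the best error term known for the problem. Dikstein and Dinur \cite{DD19} extended mixing to sets of higher-dimensional cells. Basu and Hopkins \cite{BH26} recently gave an upper counting bound for pseudorandom subhypergraphs of partite expanders. It requires the spectral parameter to be below a power of the density, with an exponent that grows with the dimension.

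For sets of density $\alpha$, the bounds of \cite{Par17,Opp20} compare a main term $\alpha^{d+1}$ with an error $\eps\alpha$. Thus they give an asymptotic count only when $\alpha$ is well above $\eps^{1/d}$. Our first result removes this loss.

\begin{thm}\label{thm:main}
Let $A_0,\dots,A_d$ be disjoint nonempty sets of vertices in a $d$-dimensional $(\bar k,\bar\eps)$-expander, with densities $\alpha_i=|A_i|/n$ ordered so that $\alpha_0\le\dots\le\alpha_d$. With $\theta=2\eps/\sqrt{\alpha_0\alpha_1}$,
\begin{equation}\label{eq:main}
(1-d\theta)\,\alpha_0\cdots\alpha_d\ \le\ \frac{|F(A_0,\dots,A_d)|}{nK}\ \le\ (1+\theta)^{d+1}\,\alpha_0\cdots\alpha_d .
\end{equation}
In particular, if $\theta\le\frac1{d+1}$ then
\[
\Bigl||F(A_0,\dots,A_d)|-\frac K{n^d}|A_0|\cdots|A_d|\Bigr|\le4(d+1)\,\eps\,\frac K{n^{d-1}}\sqrt{|A_0||A_1|}\,|A_2|\cdots|A_d|.
\]
\end{thm}

The last bound has the shape of the one for complete skeletons, where $K/n^{d-1}=k_{d-1}$. It does not hold for sets of all sizes, and below the threshold $\alpha_0\alpha_1=\eps^2$ a different expression takes over. Put
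\[
r_j=\Bigl(\frac{\eps^2\alpha_j(\alpha_j+\eps)^{d-1}}{\alpha_0}\Bigr)^{\frac1{d+1}},\qquad
\E_\eps=\begin{cases}
\eps\sqrt{\alpha_0\alpha_1}\,\alpha_2\cdots\alpha_d&\text{if }\alpha_0\alpha_1\ge\eps^2,\\[3pt]
\alpha_0\prod_{j=1}^d\min\{1,\alpha_j+r_j\}&\text{if }\alpha_0\alpha_1<\eps^2.
\end{cases}
\]
Throughout, $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants that depend only on $d$.

\begin{thm}\label{thm:all}
In the setting of Theorem \ref{thm:main},
\begin{equation}\label{eq:all}
\Bigl|\frac{|F(A_0,\dots,A_d)|}{nK}-\alpha_0\cdots\alpha_d\Bigr|\lesssim\E_\eps .
\end{equation}
Moreover, $\E_\eps\le3\eps\sqrt{\alpha_0\alpha_1}$ and $\E_\eps\lesssim\eps\alpha_d(\alpha_d+\eps)^{d-1}$.
\end{thm}

So the error term of \cite{Par17} can always be multiplied by $(\eps+\max|A_i|/n)^{d-1}$. Both theorems also hold for two-sided local spectral expanders (Proposition \ref{prop:general}), where they strengthen the bound of \cite{Opp20}. Next we show that they are optimal.

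\begin{thm}\label{thm:sharp}
For every $d$ there is $c>0$ with the following property. Let $0<\eps\le c$ and $0<\alpha_0\le\dots\le\alpha_d\le c$, and suppose that $\alpha_j=\alpha_1$ for every $j\ge1$ with $\alpha_0\alpha_j<\eps^2$. Then for all large $n$ there is a $d$-dimensional $(\bar k,\bar\eps)$-expander on $n$ vertices with $\sum\eps_j\le\eps$, containing disjoint sets of sizes $|A_i|=\lfloor\alpha_in\rfloor$ for which
\[
\frac{|F(A_0,\dots,A_d)|}{nK}-\alpha_0\cdots\alpha_d\ge c\,\E_\eps .
\]
\end{thm}

The hypothesis on the $\alpha_j$ holds whenever $\alpha_0\alpha_1\ge\eps^2$, and also whenever $\alpha_1=\dots=\alpha_d$. Thus, for densities up to $c$, the bound \eqref{eq:all} has the right order for all sizes above the threshold, and for every prescribed pair $(\alpha_0,\alpha_d)$. We do not claim that it is optimal for the remaining sizes.

Our last theorem concerns the hypothesis. It turns out that only one of the $d$ Laplacians is needed, and that no homology has to vanish. A pure $d$-complex is \emph{strongly connected} if any two $d$-cells are joined by a sequence of $d$-cells in which consecutive ones share a $(d-1)$-cell.

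\begin{thm}\label{thm:top}
Let $X$ be a pure, strongly connected $d$-complex. Suppose that the nonzero eigenvalues of its $(d-1)$-th upper Laplacian lie in $[k(1-\eps'),k(1+\eps')]$, and that $\eta=\eps'+\frac1k\le\frac1{6d}$. Then \eqref{eq:main} and \eqref{eq:all} hold with $\eps=4d\eta$, with $(d+1)!\,|X^d|$ in place of $nK$, and with the densities
\[
\alpha_i=\frac1{(d+1)|X^d|}\sum_{v\in A_i}\#\{\sigma\in X^d: v\in\sigma\},
\]
again ordered increasingly.
\end{thm}

Connectivity cannot be dropped, as a disjoint union of two equal complete complexes shows.

The earlier proofs count galleries of cells using products of operators. We work in links instead. The difficulty is the upper bound, because a few vertices can have a very large share of their neighbors in some $A_i$. We avoid these vertices by repeatedly removing a vertex of small degree from whichever set contains one (Lemma \ref{lem:peel}). This is a continuous version of the classical degeneracy argument. For Theorem \ref{thm:all} we show, in addition, that in dimension $d$ the share of neighbors in a set has a tail of order $R^{-(d+1)}$, where graph expansion gives only $R^{-2}$ (Lemma \ref{lem:tail}).

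After the preparations of \S\ref{sec:hodge}, Theorems \ref{thm:main} and \ref{thm:all} are proved in \S\ref{sec:main}, Theorem \ref{thm:top} in \S\ref{sec:top} and Theorem \ref{thm:sharp} in \S\ref{sec:sharp}. Overlap and colorings are treated in \S\ref{sec:app}, and \S\ref{sec:q} collects some questions.

\section{Hodge theory and links}\label{sec:hodge}

Let $X$ be a finite complex with vertex set $V$, and let $X^j$ be its set of $j$-cells, with $X^{-1}=\{\varnothing\}$. The \emph{link} $X_\tau$ of a cell $\tau$ consists of the cells $\sigma$ disjoint from $\tau$ with $\sigma\cup\tau\in X$. The \emph{degree} of $\tau$ is the number of vertices of $X_\tau$.

The space $\Omega^j$ of $j$-forms consists of the real antisymmetric functions on oriented $j$-cells, with $\langle f,g\rangle=\sum_{\sigma\in X^j}f(\sigma)g(\sigma)$. The boundary operator is $(\partial f)(\tau)=\sum_vf(v\tau)$, summed over the vertices of $X_\tau$, and $\delta=\partial^*$. Eckmann's upper and lower Laplacians on $\Omega^j$ are $\Delta_j^+=\partial\delta$ and $\Delta_j^-=\delta\partial$ \cite{Eck44}. Both preserve the orthogonal decomposition of $\Omega^j$ into $Z_j=\ker\partial$ and $B^j=\im\delta$. The first vanishes on $B^j$ and the second on $Z_j$. The \emph{nontrivial spectrum} of $\Delta_j^+$ is its spectrum on $Z_j$. As $\Delta_{-1}^+=n$, we set $k_{-1}=n$ and $\eps_{-1}=0$.

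We use the following operator from \cite{Par17}:
\[
E_j=k_jI-\Delta_j^+-\frac{k_j}{k_{j-1}}\Delta_j^-\qquad(0\le j<d).
\]
Its nonzero entries occur only on the diagonal and between cells sharing a $(j-1)$-cell. For $\sigma\in X^j$, an oriented $(j-1)$-cell $\tau$ and distinct vertices $u,v$ of $X_\tau$, they are
\begin{equation}\label{eq:entries}
E_j(\sigma,\sigma)=k_j-\deg\sigma-(j+1)\frac{k_j}{k_{j-1}},\qquad
E_j(u\tau,v\tau)=\mathbf 1[uv\in X_\tau]-\frac{k_j}{k_{j-1}} .
\end{equation}

\subsection{Weighted complexes}

A \emph{weight} on $X$ is a function $w:X\to(0,\infty)$ with $w(\varnothing)=1$. Let $w(v_0,\dots,v_m)$ be the weight of $\{v_0,\dots,v_m\}$ if this is an $m$-cell, and $0$ otherwise. For functions on $V$ put
\[
P(f_0,\dots,f_m)=\sum_{v_0,\dots,v_m}w(v_0,\dots,v_m)f_0(v_0)\cdots f_m(v_m),\qquad\mu(f)=P(f).
\]
Sets are identified with their indicator functions. The link $X_\tau$ has the weight $w_\tau(\sigma)=w(\sigma\cup\tau)/w(\tau)$, which defines $P_\tau$ and $\mu_\tau$. The form $P$ is symmetric, and
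\begin{equation}\label{eq:link}
P(f_0,\dots,f_m)=\sum_vw(v)f_0(v)\,P_v(f_1,\dots,f_m).
\end{equation}

We call $X$ a \emph{quotient} of a weighted complex $\widetilde X$ if there is a simplicial map $\pi:\widetilde X\to X$, injective on each cell, such that the weight of each cell of $X$ is the total weight of the cells mapped onto it. Replacing each $f_i$ by $f_i\circ\pi$ then preserves $P$, $\mu$ and disjointness of supports. Quotients are needed only for Theorem \ref{thm:top}.

\begin{defn}
Every weighted complex is mixing for the empty sequence of parameters. For $d\ge1$, a weighted complex is \emph{directly $(\lambda_0,\dots,\lambda_{d-1})$-mixing} if all links of vertices are $(\lambda_1,\dots,\lambda_{d-1})$-mixing, and all disjoint $B,C\subseteq V$ satisfy
\begin{equation}\label{eq:M}
|P(B,C)-\mu(B)\mu(C)|\le\lambda_0\sqrt{\mu(B)\mu(C)}.
\end{equation}
It is \emph{$(\lambda_0,\dots,\lambda_{d-1})$-mixing} if it is a quotient of such a complex.
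\end{defn}

Mixing is preserved when the sequence is truncated or its terms are increased. Inequality \eqref{eq:M} extends to functions $f,g:V\to[0,1]$ with disjoint supports: put each $v$ in $B$ with probability $f(v)$ and in $C$ with probability $g(v)$, independently, and apply Jensen's inequality.

For sets which need not be disjoint, \eqref{eq:M} gives
\begin{equation}\label{eq:M2}
P(B,C)\le\mu(B)\mu(C)+2\lambda_0\sqrt{\mu(B)\mu(C)}.
\end{equation}
Indeed, for a uniformly random $U\subseteq V$, the mean of $P(B\cap U,C\setminus U)$ is $\frac14P(B,C)$, while the mean of $\mu(B\cap U)\mu(C\setminus U)$ is at most $\frac14\mu(B)\mu(C)$.

Our estimate below the threshold also uses the mild conditions
\begin{equation}\label{eq:R}
\mu(V)=1,\qquad\mu_v(V)\le2,\qquad\text{and, if $d\ge2$,}\quad\mu_v(u)\le\eps+2\mu(u)\qquad(u,v\in V).
\end{equation}

\begin{lem}\label{lem:hodge}
Let $X$ be a $d$-dimensional $(\bar k,\bar\eps)$-expander, and give each $j$-cell the weight $1/(k_{-1}k_0\cdots k_{j-1})$. Then $X$ is directly $(\lambda_0,\dots,\lambda_{d-1})$-mixing with $\lambda_j=\max\{\eps_{j-1},\eps_j\}$, and it satisfies \eqref{eq:R}. For $j<d$, every $j$-cell has degree at most $k_j(1+\lambda_j)$.
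\end{lem}

The first assertion is essentially a case of the Descent Lemma of \cite{Par17}. See \cite{DDFH18} for a similar passage from operators to links.

\begin{proof}
On $Z_j$ we have $E_j=k_jI-\Delta_j^+$, which has norm at most $k_j\eps_j$. On $B^j$ we have $E_j=\frac{k_j}{k_{j-1}}(k_{j-1}I-\Delta_j^-)$. The eigenvalues of $\Delta_j^-$ there are the nonzero eigenvalues of $\Delta_{j-1}^+$, so this part has norm at most $k_j\eps_{j-1}$. Hence $\|E_j\|\le k_j\lambda_j$, and the degree bound follows from \eqref{eq:entries}.

Let $B,C$ be disjoint sets of vertices of $X_\tau$, where $\tau\in X^{j-1}$, and let $e$ be the number of edges between them in $X_\tau$. By \eqref{eq:entries},
\[
\Bigl|e-\frac{k_j}{k_{j-1}}|B||C|\Bigr|\le k_j\lambda_j\sqrt{|B||C|}.
\]
In $X_\tau$ the vertices have weight $1/k_{j-1}$ and the edges have weight $1/(k_{j-1}k_j)$. So this is \eqref{eq:M} in $X_\tau$, with parameter $\lambda_j$.

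As for \eqref{eq:R}, we have $\mu(V)=1$ and $\mu_v(V)=\deg(v)/k_0\le2$. Let $d\ge2$. If some $X_v$ has two nonadjacent vertices, then \eqref{eq:M} applied to them gives $1/k_0\le\lambda_1\le\eps$. Otherwise the graph of $X$, which is connected since $\eps_0<1$, is complete. Then $n\le k_0(1+\eps_0)$, so $1/k_0\le2/n$.
\end{proof}

With these weights, $\mu(A)=|A|/n$ and $P(A_0,\dots,A_d)=|F(A_0,\dots,A_d)|/(nK)$.

A second family of examples comes from a pure $d$-complex with a probability measure of full support on $X^d$. Choose a $d$-cell, order its vertices at random, and let $w(v_0,\dots,v_m)$ be the probability that the ordering begins with $v_0,\dots,v_m$. For the uniform measure we call this the \emph{homogeneous} weight. It induces the homogeneous weight on links.

For weights of this kind every $\mu_\tau$ with $|\tau|\le d$ is a probability measure. We say that the graph of $X$ is a \emph{$\lambda$-expander} if $|P(f,f)|\le\lambda\mu(f^2)$ whenever $\mu(f)=0$. This property passes to quotients. It implies \eqref{eq:M} for all $B$ and $C$, and taking $B=C=\{u\}$ gives $\mu(u)\le\lambda$. A \emph{two-sided $\lambda$-local spectral expander} is a complex in which the graph of $X_\tau$ is a $\lambda$-expander whenever $|\tau|\le d-1$. It is therefore directly $(\lambda,\dots,\lambda)$-mixing, and satisfies \eqref{eq:R} for any $\eps\ge\lambda$.

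\section{The main theorems}\label{sec:main}

Lemmas \ref{lem:lower}, \ref{lem:peel} and \ref{lem:rec} are proved by induction on the number of parameters. Their statements pass to quotients, so in each inductive step we may assume that $X$ is directly mixing.

\subsection{Above the threshold}

The lower bound follows by choosing one vertex at a time, as in the usual counting lemmas for graphs.

\begin{lem}\label{lem:lower}
Let $X$ be $(\lambda_0,\dots,\lambda_{d-1})$-mixing, let $f_0,\dots,f_d:V\to[0,1]$ have disjoint supports, and let $0\le a_i\le\mu(f_i)$. Then
\[
P(f_0,\dots,f_d)\ge\prod_ia_i-\sum_{i<j}\lambda_i\sqrt{a_ia_j}\prod_{l\ne i,j}a_l .
\]
\end{lem}

\begin{proof}
This is clear if $d=0$ or if some $a_i$ vanishes. Otherwise, scale the $f_i$ down so that $\mu(f_i)=a_i$. For $j\ge1$, write $\min\{a_j,\mu_v(f_j)\}=a_j(1-\xi_j(v))$, so that $0\le\xi_j\le1$. Apply the inductive hypothesis in $X_v$ with these minima. Since $\prod(1-\xi_j)\ge1-\sum\xi_j$, it gives
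\[
P_v(f_1,\dots,f_d)\ge a_1\cdots a_d\Bigl(1-\sum_{j\ge1}\xi_j(v)-\sum_{1\le i<j}\frac{\lambda_i}{\sqrt{a_ia_j}}\Bigr).
\]
Let $g_j$ be the restriction of $f_0$ to $\{\xi_j>0\}$. By \eqref{eq:M},
\[
a_j\sum_vw(v)f_0(v)\xi_j(v)=\mu(g_j)\mu(f_j)-P(g_j,f_j)\le\lambda_0\sqrt{a_0a_j}.
\]
Substituting in \eqref{eq:link} completes the proof.
\end{proof}

\begin{lem}[Peeling Lemma]\label{lem:peel}
Let $X$ be $(\lambda_0,\dots,\lambda_{d-1})$-mixing, and let $f_0,\dots,f_d:V\to[0,1]$ have disjoint supports. Let $t_0,\dots,t_d,\omega>0$ satisfy $t_it_j\ge\omega^2$ for $i\ne j$. Then
\[
P(f_0,\dots,f_d)\le t_0\cdots t_d\,(x+S)^{d+1},\quad\text{where}\quad
x=\frac1{d+1}\sum_i\frac{\mu(f_i)}{t_i},\quad S=\frac{\lambda_0+\dots+\lambda_{d-1}}\omega .
\]
\end{lem}

\begin{proof}
For $d=0$ there is equality. Let $d\ge1$ and $T=t_0\cdots t_d$, and fix disjoint sets $A_0,\dots,A_d$ and a number $c>1$. Regard $x$ as a function of $f=(f_0,\dots,f_d)$, and choose $f$ to maximize
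\[
H(f)=P(f_0,\dots,f_d)-cT(x+S)^{d+1}
\]
among all $f_i:V\to[0,1]$ supported in $A_i$. It suffices to show that $H(f)\le0$. Suppose not. Then $x>0$.

Put $s_i=\mu(f_i)/t_i$ and $s=\sum s_i=(d+1)x$. For $v\in A_i$, let $x_v=\frac1d\sum_{j\ne i}\mu_v(f_j)/t_j$. By \eqref{eq:M},
\[
\sum_i\sum_{v\in A_i}\frac{w(v)f_i(v)}{t_i}\,x_v=\frac1d\sum_{i\ne j}\frac{P(f_i,f_j)}{t_it_j}
\le\frac1d\sum_{i\ne j}\Bigl(s_is_j+\frac{\lambda_0}\omega\sqrt{s_is_j}\Bigr)\le s\Bigl(x+\frac{\lambda_0}\omega\Bigr).
\]
Here the sums are over ordered pairs, and we used $\sum_{i\ne j}s_is_j\le\frac d{d+1}s^2$ and $\sum_{i\ne j}\sqrt{s_is_j}\le ds$. The coefficients of the $x_v$ on the left add up to $s$. Hence there are $i$ and $v\in A_i$ with $f_i(v)>0$ and $x_v\le x+\lambda_0/\omega$. By the inductive hypothesis in $X_v$,
\[
P_v\bigl((f_j)_{j\ne i}\bigr)\le\frac T{t_i}\Bigl(x_v+S-\frac{\lambda_0}\omega\Bigr)^d\le\frac T{t_i}(x+S)^d .
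\]
It follows that
\[
\frac{\partial H}{\partial f_i(v)}=w(v)\Bigl(P_v\bigl((f_j)_{j\ne i}\bigr)-c\,\frac T{t_i}(x+S)^d\Bigr)<0 .
\]
So decreasing $f_i(v)$ slightly increases $H$, a contradiction.
\end{proof}

\subsection{Below the threshold}

In this subsection $X$ is $(\eps,\dots,\eps)$-mixing with $d$ parameters, and $\eps>0$. We first note that for $m\le d$, arbitrary sets satisfy
\begin{equation}\label{eq:crude}
P(A_0,\dots,A_m)\lesssim\prod_{i=0}^m(\mu(A_i)+\eps).
\end{equation}
For disjoint sets this is Lemma \ref{lem:peel} with $t_i=\mu(A_i)+\eps$ and $\omega=\eps$. In general, color $V$ at random by $0,\dots,m$ and keep in $A_i$ only the vertices of color $i$. This multiplies the mean of the left side by $(m+1)^{-(m+1)}$.

We write $A^{(m)}$ for the argument $A$ repeated $m$ times.

\begin{lem}\label{lem:rec}
Let $A,B\subseteq V$ be arbitrary. Put $\beta=\mu(A)$, $\gamma=\beta+\eps$ and $q_m=P(B,A^{(m)})$. Then
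\[
q_d\lesssim\gamma q_{d-1}+\eps\sqrt{q_{d-1}\,\beta\gamma^{d-1}}.
\]
\end{lem}

\begin{proof}
For $d=1$ this is \eqref{eq:M2}. Let $d\ge2$. Applying \eqref{eq:M2} to $P(A',A')$, we see that every nonempty $A'\subseteq A$ contains a vertex $v$ with $\mu_v(A')\le\mu(A')+2\eps\le2\gamma$. Remove such vertices from $A$ one at a time, and let $A_v$ be the set remaining just after $v$ is removed. Then $\mu_v(A_v)\le2\gamma$. Among any $d$ distinct vertices of $A$ exactly one is removed first, so
\[
q_d=d\sum_{v\in A}w(v)P_v(B,A_v^{(d-1)}).
\]
Put $y_v=P_v(B,A_v^{(d-2)})$. By induction, $P_v(B,A_v^{(d-1)})\lesssim\gamma y_v+\eps\sqrt{y_v\gamma^{d-1}}$. Since $\sum_{v\in A}w(v)y_v\le q_{d-1}$ and $\sum_{v\in A}w(v)=\beta$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:tail}
Suppose that $X$ is directly mixing and satisfies \eqref{eq:R}. There is $C=C(d)$ such that, for $A,\beta,\gamma$ as above and $R\ge C\gamma$,
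\[
\mu\{v:\mu_v(A)>R\}\lesssim\frac{\eps^2\beta\gamma^{d-1}}{R^{d+1}}.
\]
\end{lem}

\begin{proof}
By summing over dyadic values of $R$, it is enough to bound the measure of $B=\{v:R<\mu_v(A)\le2R\}$. Applying \eqref{eq:crude} in the links of the vertices of $B$ gives $q_{d-1}\lesssim\mu(B)R^{d-1}$.

We claim that $q_d\gtrsim\mu(B)R^d$. This is clear for $d=1$, so let $d\ge2$ and $v\in B$. By \eqref{eq:R}, each $u\in A$ has $\mu_v(u)\le2\gamma\le R/2d$ when $C$ is large. Choosing greedily, we find $d$ disjoint subsets of $A$, each of $\mu_v$-measure between $R/2d$ and $R/d$. Lemma \ref{lem:lower} in $X_v$ gives
\[
P_v(A^{(d)})\ge\Bigl(\frac R{2d}\Bigr)^d\Bigl(1-\binom d2\frac{2d\eps}R\Bigr)\ge\frac12\Bigl(\frac R{2d}\Bigr)^d
\]
for large $C$, which proves the claim.

Lemma \ref{lem:rec} now yields
\[
\mu(B)R^d\lesssim\gamma\mu(B)R^{d-1}+\eps\sqrt{\mu(B)R^{d-1}\beta\gamma^{d-1}}.
\]
For large $C$ the first term on the right is absorbed by the left side. Squaring gives $\mu(B)R^{d+1}\lesssim\eps^2\beta\gamma^{d-1}$.
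\end{proof}

We record three consequences of the definition of $r_j$ and of $\alpha_j\ge\alpha_0$:
\begin{equation}\label{eq:r}
r_j\ge\eps;\qquad r_j\ge\alpha_j\ \text{ if }\ \alpha_0\alpha_j\le\eps^2;\qquad r_j\lesssim\alpha_j\ \text{ if }\ \alpha_0\alpha_j\gtrsim\eps^2 .
\end{equation}

\begin{prop}\label{prop:general}
Let $X$ be directly $(\lambda_0,\dots,\lambda_{d-1})$-mixing and satisfy \eqref{eq:R}, where $\max\lambda_j\le\eps\le d$ and $\sum\lambda_j\le2\eps$. Then \eqref{eq:main} and \eqref{eq:all} hold with $\alpha_i=\mu(A_i)$ and with $P(A_0,\dots,A_d)$ in place of $|F(A_0,\dots,A_d)|/(nK)$. In particular this applies, with $\eps=d\lambda$, to two-sided $\lambda$-local spectral expanders with $\lambda\le1$.
\end{prop}

\begin{proof}
The lower bound in \eqref{eq:main} follows from Lemma \ref{lem:lower}, because $\sum_{i<j}\lambda_i/\sqrt{\alpha_i\alpha_j}\le d\theta$. The upper bound follows from Lemma \ref{lem:peel} with $t_i=\alpha_i$ and $\omega=\sqrt{\alpha_0\alpha_1}$. If $\alpha_0\alpha_1\ge\eps^2$ then $\theta\le2$, and \eqref{eq:main} implies \eqref{eq:all}.

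Suppose that $\alpha_0\alpha_1<\eps^2$. Then $\alpha_0\cdots\alpha_d\le\E_\eps$, so we only need to bound $P$ from above. Choose $v\in A_0$ with probability $w(v)/\alpha_0$, and let $Y_j=\mu_v(A_j)+\eps$. By \eqref{eq:link}, by \eqref{eq:crude} in $X_v$, and by H\"older's inequality,
\[
P(A_0,\dots,A_d)\lesssim\alpha_0\,\mathbb E\prod_{j=1}^dY_j\le\alpha_0\prod_{j=1}^d\bigl(\mathbb E\,Y_j^d\bigr)^{1/d}.
\]
Lemma \ref{lem:tail} gives $\Pr[\mu_v(A_j)>R]\lesssim(r_j/R)^{d+1}$ for $R\ge C(\alpha_j+\eps)$. Integrating this tail and using \eqref{eq:r}, we obtain
\[
(\mathbb E\,Y_j^d)^{1/d}\lesssim\alpha_j+\eps+r_j\lesssim\alpha_j+r_j .
\]
Also $Y_j\le2+d$ by \eqref{eq:R}. Therefore $P(A_0,\dots,A_d)\lesssim\E_\eps$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
Lemma \ref{lem:hodge} and Proposition \ref{prop:general} give \eqref{eq:main} and \eqref{eq:all}. The last assertion of Theorem \ref{thm:main} holds because $(1+\theta)^{d+1}\le1+2(d+1)\theta$ for $\theta\le\frac1{d+1}$.

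The two bounds on $\E_\eps$ are clear if $\alpha_0\alpha_1\ge\eps^2$. Otherwise $z=\eps\sqrt{\alpha_1/\alpha_0}$ is at least $\max\{\eps,\alpha_1\}$, so $r_1^{d+1}=z^2(\alpha_1+\eps)^{d-1}\le(2z)^{d+1}$. Hence
\[
\E_\eps\le\alpha_0(\alpha_1+r_1)\le3\alpha_0z=3\eps\sqrt{\alpha_0\alpha_1}.
\]
Put $\gamma=\alpha_d+\eps$, and note that $r_j\le r_d$. If $r_d\le\gamma$, then $\E_\eps\le\alpha_0(\alpha_1+r_1)(2\gamma)^{d-1}\le3\eps\alpha_d(2\gamma)^{d-1}$. If $r_d>\gamma$, then $\E_\eps\le\alpha_0(2r_d)^d=2^d\eps^2\alpha_d\gamma^{d-1}/r_d\le2^d\eps\alpha_d\gamma^{d-1}$.
\end{proof}

\section{A single Laplacian}\label{sec:top}

Garland's method \cite{Gar73} bounds the spectrum of $\Delta_{d-1}^+$ in terms of the links of the $(d-2)$-cells. We need an elementary statement in the opposite direction.

\begin{lem}\label{lem:converse}
Let $X$ be as in Theorem \ref{thm:top}, and let $\tau\in X^{d-2}$. Every connected component of the graph $X_\tau$, with its homogeneous weight, is a $\frac{2\eta}{1-d\eta}$-expander.
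\end{lem}

\begin{proof}
Let $L$ be the Laplacian of the graph $X_\tau$, and let $Lg=\zeta g$ with $\zeta>0$ and $g\neq0$. Define $f\in\Omega^{d-1}$ by $f(v\tau)=g(v)$, and by $0$ on the cells not containing $\tau$. The form $h=\delta f$ is supported on the $d$-cells containing $\tau$, and $h(uv\tau)=g(v)-g(u)$. Thus $\|h\|^2=\zeta\|g\|^2$ and $(\partial h)(v\tau)=\zeta g(v)$.

A $d$-cell containing $\tau$ has $d-1$ faces of dimension $d-1$ that do not contain $\tau$. Each of these lies in no other $d$-cell containing $\tau$. Therefore
\[
\|\partial h\|^2=\zeta^2\|g\|^2+(d-1)\|h\|^2=(\zeta+d-1)\|h\|^2 .
\]
On the other hand, $\|\partial h\|^2/\|h\|^2=\|\Delta_{d-1}^+f\|^2/\langle f,\Delta_{d-1}^+f\rangle$ is a weighted average of nonzero eigenvalues of $\Delta_{d-1}^+$. So $\zeta\in[a,b]$, where $a=k(1-\eps')-d+1>1$ and $b=k(1+\eps')-d+1$.

Now restrict $L$ to a component with $N$ vertices. By purity $N\ge2$. With $J$ the all-ones matrix, $a(I-J/N)\preceq L\preceq b(I-J/N)$. On the diagonal this says that all degrees lie between $a\frac{N-1}N$ and $b\frac{N-1}N$. Degrees are at most $N-1$, so $a\le N$, and the degrees lie in $[a-1,b]$. Hence every nonconstant $g$ satisfies
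\[
\frac ab\le\frac{\langle g,Lg\rangle}{\min_c\sum_v\deg(v)(g(v)-c)^2}\le\frac b{a-1}.
\]
The nontrivial eigenvalues of the random walk on the component therefore have absolute value at most
\[
\frac{b-a+1}{a-1}=\frac{2\eps'+1/k}{1-\eps'-d/k}\le\frac{2\eta}{1-d\eta}.\qedhere
\]
\end{proof}

The next lemma is Oppenheim's trickle-down theorem \cite{Opp18}, and the eigenvalue computation in it is his. We remove the assumption of connected links by splitting vertices, as one does to normalize a pseudomanifold.

\begin{lem}\label{lem:trickle}
Let $Y$ be a pure, strongly connected $m$-complex with $m\ge1$. Suppose that all components of the links of its $(m-2)$-cells are $\lambda$-expanders, where $m\lambda<1$. Put $\kappa_m=\lambda/(1-(m-1)\lambda)$. Then, with homogeneous weights, $Y$ is a quotient of a directly $(\kappa_m,\dots,\kappa_m)$-mixing $m$-complex $\widetilde Y$. The graph of $\widetilde Y$ is a $\kappa_m$-expander, and if $m\ge2$ so are the graphs of its vertex links.
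\end{lem}

\begin{proof}
For $m=1$ take $\widetilde Y=Y$. Let $m\ge2$. The vertices of $\widetilde Y$ are the pairs $(v,C)$, where $C$ is a strongly connected component of $Y_v$. Lift each $m$-cell $\sigma$ by replacing every $v\in\sigma$ with $(v,C)$, where $C$ is the component containing $\sigma\setminus v$. Let $\widetilde Y$ be generated by these lifts. Then $Y$ is a quotient of $\widetilde Y$.

Two $m$-cells that share an $(m-1)$-cell lift it in the same way. So the cells of dimensions $m$ and $m-1$ in $\widetilde Y$ correspond bijectively to those in $Y$, with the same incidences. It follows that $\widetilde Y$ and all its vertex links are strongly connected. It also follows that the link of an $(m-2)$-cell of $\widetilde Y$ is isomorphic to a union of components of the link of its image. By induction, the vertex links of $\widetilde Y$ are $(\kappa_{m-1},\dots,\kappa_{m-1})$-mixing, and their graphs are $\kappa_{m-1}$-expanders.

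Let $f$ be an eigenfunction of the random walk on $\widetilde Y$, so that $\mu_v(f)=\zeta f(v)$, with $\mu(f)=0$ and $\mu(f^2)=1$. By connectivity $\zeta<1$. For every $v$,
\[
|P_v(f,f)-\mu_v(f)^2|\le\kappa_{m-1}\bigl(\mu_v(f^2)-\mu_v(f)^2\bigr).
\]
Averaging over $v$ gives $|\zeta-\zeta^2|\le\kappa_{m-1}(1-\zeta^2)$. Thus $|\zeta|\le\kappa_{m-1}(1+\zeta)$, and so $|\zeta|\le\kappa_{m-1}/(1-\kappa_{m-1})=\kappa_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
By Lemma \ref{lem:converse}, Lemma \ref{lem:trickle} applies to $X$ with $\lambda=2\eta/(1-d\eta)$, and $\kappa_d\le2\eta/(1-3d\eta)\le4\eta$. The complex $\widetilde X$ satisfies the hypotheses of Proposition \ref{prop:general} with $\eps=4d\eta$. Apply that proposition to the preimages of the $A_i$. For the homogeneous weight, $\mu(A_i)=\alpha_i$ and $P(A_0,\dots,A_d)=|F(A_0,\dots,A_d)|/((d+1)!\,|X^d|)$.
\end{proof}

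\section{Optimality}\label{sec:sharp}

Our examples are random complexes with three types of vertices, $\tH$, $\ta$ and $\tO$. A \emph{model} is an exchangeable random vector in $\{\tH,\ta,\tO\}^{d+1}$ in which each type has positive probability. For a sequence of types $\tau$, let $\rho(\tau)$ be the probability that the vector begins with $\tau$. When $\rho(\tau)>0$, put
\[
\nu_\tau(x)=\frac{\rho(\tau x)}{\rho(\tau)},\qquad\rho_\tau(x,y)=\frac{\rho(\tau xy)}{\rho(\tau)},\qquad\Gamma_\tau(x,y)=\rho_\tau(x,y)-\nu_\tau(x)\nu_\tau(y),
\]
and write $\nu=\nu_\varnothing$. The model is \emph{$\lambda$-good} if
\begin{equation}\label{eq:good}
|\Gamma_\tau(x,y)|\le\lambda\sqrt{\nu_\tau(x)\nu_\tau(y)}\qquad\text{for all $x,y$ and all such $\tau$ with $|\tau|\le d-1$.}
\end{equation}
The rows of $\Gamma_\tau$ sum to zero. So if $\nu_\tau(\tO)\ge\frac14$, it suffices to check \eqref{eq:good} for $x,y\in\{\tH,\ta\}$, at the cost of a constant factor in $\lambda$.

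\begin{lem}\label{lem:realize}
Fix a $\lambda$-good model with $0<\lambda<1/4d$. Let $n\to\infty$, and partition $n$ vertices into classes $V_x$ of sizes $\nu(x)n+O(1)$. Let $A_0,\dots,A_d$ be disjoint sets with $|A_i\cap V_x|/|V_x|\to g_i(x)$. For large $n$ there is a $d$-dimensional $(\bar k,\bar\eps)$-expander on these vertices, with $\eps_j=4(j+1)\lambda$, such that
\[
\frac{|F(A_0,\dots,A_d)|}{nK}=\sum_{x_0,\dots,x_d}\rho(x_0\dots x_d)\,g_0(x_0)\cdots g_d(x_d)+o(1).
\]
\end{lem}

The construction is an inhomogeneous version of the multi-parameter random complex \cite{CF16}. Its spectrum is estimated by Garland's method, as in \cite{GW16}.

\begin{proof}
Define a symmetric function $\phi\ge0$ on sequences of types of length $2,\dots,d+1$ recursively by
\[
\frac{\rho(x_1\dots x_m)}{\nu(x_1)\cdots\nu(x_m)}=\prod_{I\subseteq\{1,\dots,m\},\ |I|\ge2}\phi\bigl((x_i)_{i\in I}\bigr),
\]
with $\phi=0$ wherever $\rho=0$. Fix $p>0$ with $p\phi\le1$. Mark each set of $2$ to $d+1$ vertices independently, with probability $p$ times the value of $\phi$ on its types. Let $X$ consist of the sets of at most $d+1$ vertices all of whose subsets of size at least $2$ are marked. Put $k_j=np^{2^{j+1}-1}$ for $j\ge-1$.

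A set with types $x_0,\dots,x_d$ is a cell with probability $Kn^{-d}\rho(x_0\dots x_d)/\prod\nu(x_i)$. These events are independent for sets sharing at most one vertex. By Chebyshev's inequality, the estimate for $|F|$ holds with probability tending to $1$.

Condition on a set $\tau$ of $j\le d$ vertices being a cell, and denote its sequence of types by $\tau$ as well. The other vertices belong to $X_\tau$ independently, those of type $x$ with probability $\frac{k_{j-1}}n\nu_\tau(x)/\nu(x)$. If $j\le d-1$, then given the vertices of $X_\tau$, its edges appear independently. An edge with types $x,y$ has probability
\[
\frac{k_j}{k_{j-1}}\Bigl(1+\frac{\Gamma_\tau(x,y)}{\nu_\tau(x)\nu_\tau(y)}\Bigr).
\]
We use Hoeffding's inequality, and the standard fact that a symmetric matrix of order at most $n$, with independent centered entries bounded by $1$, has norm $O(\sqrt n)$ with probability at least $1-e^{-n}$. With a union bound over $\tau$, the following hold with probability tending to $1$. First, every $X_\tau$ has $\nu_\tau(x)k_{j-1}+o(n)$ vertices of type $x$. In particular, every $j$-cell with $j<d$ has degree $k_j+o(n)$. Second, for $j\le d-1$ the adjacency matrix $M_\tau$ of $X_\tau$ satisfies
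\[
\Bigl\|M_\tau-\frac{k_j}{k_{j-1}}J\Bigr\|\le3\lambda k_j+o(n).
\]
Here the conditional mean of the matrix on the left is bounded by its Frobenius norm, using \eqref{eq:good} for the nine pairs of types.

For $f\in\Omega^j$ and $\tau\in X^{j-1}$, put $f_\tau(v)=f(v\tau)$. By \eqref{eq:entries} and the degree estimate,
\[
\langle f,E_jf\rangle=\sum_{\tau\in X^{j-1}}\Bigl\langle f_\tau,\Bigl(M_\tau-\frac{k_j}{k_{j-1}}J\Bigr)f_\tau\Bigr\rangle+o(n)\|f\|^2 .
\]
Since $\sum_\tau\|f_\tau\|^2=(j+1)\|f\|^2$, we get $\|E_j\|\le4(j+1)\lambda k_j$ for large $n$. Finally, $E_j=k_jI-\Delta_j^+$ on $Z_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Throughout, $c$ is sufficiently small. For a constant $C\geq1$, \eqref{eq:r} shows that $\E_{\eps/C}\asymp\E_\eps$, and the hypothesis on the $\alpha_j$ for $\eps$ implies the one for $\eps/C$. It therefore suffices to find examples with $\sum\eps_j\lesssim\eps$.

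Let $m=1$ if $\alpha_0\alpha_1\ge\eps^2$. Otherwise let $m$ be the number of $j\ge1$ with $\alpha_0\alpha_j<\eps^2$. We will construct an $O(\eps)$-good model with $\nu(\tH)=2\alpha_0$ and $\nu(\ta)\ge2d\alpha_1$, in which $Q=\rho(\tH\ta^m)/(\nu(\tH)\nu(\ta)^m)$ satisfies
\begin{equation}\label{eq:Q}
Q-1\gtrsim\begin{cases}\eps/\sqrt{\alpha_0\alpha_1}&\text{if }\alpha_0\alpha_1\ge\eps^2,\\
(\min\{1,r_1\}/\alpha_1)^m&\text{if }\alpha_0\alpha_1<\eps^2.\end{cases}
\end{equation}
This suffices. Take $A_0\subseteq V_\tH$ and $A_1,\dots,A_m\subseteq V_\ta$, and for $j>m$ let $A_j$ contain a fraction $\alpha_j+o(1)$ of every class. There is room to do this disjointly. Lemma \ref{lem:realize} gives $|F|/(nK)\to Q\alpha_0\cdots\alpha_d$, and $(Q-1)\alpha_0\cdots\alpha_d\gtrsim\E_\eps$ by \eqref{eq:Q} and \eqref{eq:r}.

Put $\alpha=2\alpha_0$ and $\beta=4d\alpha_1$.

\medskip\noindent\emph{The model for $\alpha_0\ge\eps$.} Toss a fair coin to choose a sign. Then draw the coordinates independently, giving $\tH$ probability $\alpha\pm\frac12\sqrt{\eps\alpha}$ and $\ta$ probability $\beta\pm\frac12\sqrt{\eps\beta}$. Conditioning on $\tau$ only changes the bias of the coin. So for $x,y\in\{\tH,\ta\}$ we have $\nu_\tau(x)\ge\frac12\nu(x)$ and $|\Gamma_\tau(x,y)|\le\frac14\eps\sqrt{\nu(x)\nu(y)}$. The model is $O(\eps)$-good. Here $m=1$ and $Q=1+\eps/(4\sqrt{\alpha\beta})$, as required.

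\medskip\noindent\emph{The model for $\alpha_0<\eps$.} Let $\gamma=\max\{\beta,\eps\}$, and define $R$ as follows.
\begin{itemize}
\item[(i)] If $\alpha_0\alpha_1\ge\eps^2$, put $R=\beta(1+\eps/\sqrt{\alpha_0\alpha_1})$. In this case $\gamma=\beta$ and $R\le2\gamma$.
\item[(ii)] If $\alpha_0\alpha_1<\eps^2$, put $R=\min\{\frac12,8dr_1\}$. In this case $R\ge2\gamma$, by \eqref{eq:r}.
\end{itemize}
In both cases $\gamma\le R\le\frac12$ and
\begin{equation}\label{eq:star}
\alpha(R-\gamma)^2R^{d-1}\lesssim\eps^2\beta\gamma^{d-1}.
\end{equation}
The model has three states.
\begin{itemize}
\item State I has probability $(d+1)\alpha$. One uniformly chosen coordinate is $\tH$. The others are independently $\ta$ with probability $R$, and $\tO$ otherwise.
\item State II has probability $(1-(d+1)\alpha)\beta/\gamma$. The coordinates are independently $\ta$ with probability $\gamma$, and $\tO$ otherwise.
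\item State III has the remaining probability. All coordinates are $\tO$.
\end{itemize}
Then $\nu(\tH)=\alpha$ and $\nu(\ta)=d\alpha R+(1-(d+1)\alpha)\beta$. Hence $\frac12\beta\le\nu(\ta)\lesssim\beta$ and $R-\nu(\ta)\ge\frac12(R-\beta)$. Since $Q=(R/\nu(\ta))^m$, we obtain $Q-1\gtrsim(R-\beta)R^{m-1}/\beta^m$, which gives \eqref{eq:Q}.

It remains to check \eqref{eq:good}. If $\tau$ contains $\tH$, the remaining coordinates are independent and $\Gamma_\tau=0$. Otherwise let $l=d+1-|\tau|\ge2$, and let $s,s'$ be the conditional probabilities of states I and II given $\tau$. Then $\nu_\tau(\tO)\ge\frac14$, and
\begin{gather*}
\nu_\tau(\tH)=\frac sl,\qquad\nu_\tau(\ta)=\frac{l-1}l\,sR+s'\gamma,\\
\rho_\tau(\tH,\tH)=0,\qquad\rho_\tau(\tH,\ta)=\frac{sR}l,\qquad\rho_\tau(\ta,\ta)=\frac{l-2}l\,sR^2+s'\gamma^2 .
\end{gather*}
The bound on $\Gamma_\tau(\tH,\tH)$ amounts to $s\lesssim\eps$.

Suppose first that $\tau$ contains $\ta$, or that $\gamma=\beta$. Then state III is excluded, so $s'=1-s$. Bayes' rule gives $s\lesssim\frac{\alpha\gamma}\beta(R/\gamma)^{d-1}$, and with \eqref{eq:star} this yields
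\[
s(R-\gamma)^2\lesssim\eps^2\gamma .
\]
In case (i) we have $s\lesssim\alpha\lesssim\eps$, and in case (ii) we have $s\lesssim\eps^2/\gamma\le\eps$. Consequently
\[
s(R-\gamma)\lesssim\eps\sqrt{s\gamma}\lesssim\eps\gamma,\qquad s(R^2-\gamma^2)=s(R-\gamma)^2+2\gamma s(R-\gamma)\lesssim\eps\gamma .
\]
Thus $\nu_\tau(\ta)=\gamma(1+O(\eps))$ and $\rho_\tau(\ta,\ta)=\gamma^2+O(\eps\gamma)$. It follows that $|\Gamma_\tau(\ta,\ta)|\lesssim\eps\gamma$, and that $|\Gamma_\tau(\tH,\ta)|=\frac sl|R-\nu_\tau(\ta)|\lesssim\eps\sqrt{s\gamma}$. These are the required bounds.

Suppose now that $\tau$ consists of $\tO$'s and $\gamma=\eps>\beta$. We are then in case (ii), and \eqref{eq:star} gives $\alpha R^2\lesssim\eps^2\beta$. As $\rho(\tau)\gtrsim1$, we have $s\lesssim\alpha\lesssim\eps$ and $s'\asymp\beta/\eps$. Hence $sR\lesssim\eps\beta$ and $\nu_\tau(\ta)\asymp\beta$. Finally,
\[
|\Gamma_\tau(\tH,\ta)|\le sR\lesssim\eps\sqrt{s\beta},\qquad|\Gamma_\tau(\ta,\ta)|\lesssim sR^2+\eps\beta+\beta^2\lesssim\eps\beta .
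\]
So the model is $O(\eps)$-good.
\end{proof}

\section{Applications}\label{sec:app}

The \emph{geometric overlap} of a $d$-complex $X$ is the largest $c$ such that, for every map $V\to\mathbb R^d$, some point lies in the convex hulls of the images of at least $c|X^d|$ of the $d$-cells. Pach's theorem \cite{Pac98} provides a constant $\mathcal P_d>0$ with the following property. Any disjoint sets $U_0,\dots,U_d\subseteq\mathbb R^d$ of equal finite size, in general position, have subsets $Q_i$ with $|Q_i|\ge\mathcal P_d|U_i|$ such that all simplices with one vertex in each $Q_i$ have a common point.

The overlap bound derived from it in \cite{Par17} is positive when $\eps<(\mathcal P_d/(d+1))^d/c_d$. With Theorem \ref{thm:main}, the same argument gives a threshold that is linear in $\mathcal P_d$. (For the optimal overlap constant of sufficiently strong expanders, see \cite{DH24}.)

\begin{prop}
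If $X$ is a $d$-dimensional $(\bar k,\bar\eps)$-expander and $d+1$ divides $n$, then
\[
\overlap X\ge e^{-2\eps}(d+1)!\Bigl(\frac{\mathcal P_d}{d+1}\Bigr)^{d+1}\Bigl(1-\frac{2d(d+1)\eps}{\mathcal P_d}\Bigr).
\]
\end{prop}

\begin{proof}
We may assume that the last factor is positive. By a limiting argument, we may also assume that the vertices are mapped to points in general position. Split $V$ into $d+1$ equal parts and apply Pach's theorem. The sets $Q_i$ have density at least $\mathcal P_d/(d+1)$, so \eqref{eq:main} gives
\[
|F(Q_0,\dots,Q_d)|\ge nK\Bigl(\frac{\mathcal P_d}{d+1}\Bigr)^{d+1}\Bigl(1-\frac{2d(d+1)\eps}{\mathcal P_d}\Bigr).
\]
The degree bound of Lemma \ref{lem:hodge} gives $(d+1)!\,|X^d|\le nK\prod(1+\lambda_j)\le e^{2\eps}nK$.
\end{proof}

Let $\chi(X)$ be the least number of colors in a vertex coloring with no monochromatic $d$-cell. The mixing lemma of \cite{Par17} gives $\chi(X)\gtrsim\eps^{-1/d}$. Hoffman-type bounds, which are inversely linear in the spectral parameters, are known under assumptions in all dimensions \cite{Gol17,FGL21}. We obtain such a bound from one Laplacian.

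\begin{prop}
Under the hypotheses of Theorem \ref{thm:top}, $\chi(X)\ge\dfrac1{2(d+1)^3\eta}$.
\end{prop}

\begin{proof}
By \S\ref{sec:top}, $X$ with its homogeneous weight is $(4\eta,\dots,4\eta)$-mixing, and its vertices have measure at most $4\eta$. Put $t=\frac1{(d+1)\chi(X)}-4\eta$. Some color class has measure at least $1/\chi(X)$, so it contains $d+1$ disjoint sets of measure at least $t$. No $d$-cell meets all of them, so Lemma \ref{lem:lower} forces $t\le4\eta\binom{d+1}2$. The claim follows because $1+\binom{d+1}2\le\frac12(d+1)^2$.
\end{proof}

\section{Questions}\label{sec:q}

\begin{itemize}
\item What is the order of the error for the sizes not covered by Theorem \ref{thm:sharp}? These are the ones for which the indices $j\geq1$ with $\alpha_0\alpha_j<\eps^2$ carry at least two different densities.
\item The relative error in Theorem \ref{thm:main} is $O(d\eps/\sqrt{\alpha_0\alpha_1})$ when this quantity is small, with an absolute implied constant. Can the factor $d$ be removed, as it can for complete skeletons?
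\item The examples of \S\ref{sec:sharp} are dense. Is $\E_\eps$ attained by complexes whose degrees are bounded independently of $n$?
\item Does Theorem \ref{thm:top} have an analogue in which $\eta$ only needs to be smaller than an absolute constant?
\end{itemize}

\end{document}
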